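\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\Dk}{\mathcal{D}^{k}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\gap}{gap}

\title{Faster Chromatic $k$-Nearest Neighbor Queries\\ in Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chromatic $k$-nearest neighbor query on a set of $n$ colored points
specifies a location and an integer $k$. Its answer is the most common color
among the $k$ points nearest to that location. For the Euclidean plane, van der
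Horst, L\"offler, and Staals gave a linear space data structure with
$O(n^{5/6}\polylog n)$ query time. We reduce the query time to
$O(n^{5/7}\polylog n)$, again with linear space. Answers are exact and the query
bound holds in the worst case. The expected preprocessing time grows from
$O(n^{5/3})$ to $O(n^{15/7+\delta})$, for any fixed $\delta>0$.

The earlier structure spends most of its time counting the points of each
candidate color. We show that the stored answers to a few well-chosen queries
make almost all of this counting unnecessary. The stored queries form a
committee in an election in which the colors are the voters. The method also
gives faster linear space structures in every dimension $d\ge 2$, for general
$L_m$ metrics, and for halfspace range mode queries. With $O(n\log n)$ space,
planar queries on points in general position take
$O(\log n+k^{5/7}\polylog k)$ time.
\end{abstract}

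\section{Introduction}
\label{sec:intro}

The $k$-nearest neighbor ($k$-NN) rule~\cite{CH} labels a new item by taking a
vote among the $k$ training items that resemble it most. Geometrically, the
training data is a set $P$ of $n$ colored points in $\R^d$, and a
\emph{chromatic $k$-NN query} $(q,k)$ asks for a \emph{mode}, that is, a most
frequent color, of the $k$ points of $P$ nearest to $q$. In the Euclidean plane
these points can be listed in $O(\log n+k)$ time using linear space~\cite{AC}.
For large $k$, however, listing them is no better than scanning $P$. We study
how fast the winner of the vote can be found with linear space, when neither
$k$ nor the number of colors is restricted.

Mount et al.~\cite{MNSW} gave a data structure whose query time depends on how
clearly one color dominates near $q$. The first sublinear bounds in terms of
$n$ alone are due to van der Horst, L\"offler, and Staals~\cite{HLS}. With
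linear space they obtain query time $\Ot(n^{1/2})$ on the line,
$O(n^{2/3+\delta})$ in the plane under the $L_\infty$ metric, and
$\Ot(n^{5/6})$ in the plane under the $L_2$ metric. Here and below, $\Ot$
suppresses factors polylogarithmic in $n$, and $\delta>0$ is a constant that
can be chosen as small as desired. Later work treats related questions, such as
approximate heavy hitters in halfspaces~\cite{ACBW} and listing all color
frequencies in a box~\cite{GS}. To our knowledge the exponent $5/6$ has not been
improved.

\paragraph{Range mode queries.}
We keep the two steps of~\cite{HLS}. The \emph{range finding} step computes the
smallest closed disk $\Dk(q)$ centered at $q$ that contains at least $k$ points
of $P$. The \emph{range mode} step computes a mode of $P\cap\Dk(q)$. (So if
several points tie for the $k$th place, all of them vote.)

The second step is the expensive one. The solution in~\cite{HLS} builds on work
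of Krizanc et al.~\cite{KMS} and Chan et al.~\cite{CDLMW}. It divides the
three-dimensional space of disks into $O(r^3)$ cells, so that the disks of one
cell agree on all points outside a \emph{conflict list} of size at most $n/r$.
The mode of a query disk is then a color stored with its cell or a color from
the conflict list. Listing these candidates takes only $\Ot(n/r)$ time, but
counting each of them inside the disk takes $\Ot(n/\sqrt r)$ time in total.
Linear space permits $r=n^{1/3}$, which gives the exponent $5/6$.

\paragraph{Our approach.}
The conflict list does not tell us how often a color occurs in the query disk
$D$. It does tell us how this number \emph{changes} between $D$ and any other
disk $D'$ of the same cell. Suppose that we have stored the frequency of the
mode of $D'$. Adding the change gives an upper bound on the frequency in $D$,
for every color at once. We show that $\Ot(s)$ such reference ranges can be
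chosen per cell so that, for \emph{every} query, the best upper bound exceeds
the true maximum for only a $1/s$ fraction of the candidates. It then suffices
to count a $1/s$ fraction of the candidates. For $s=\sqrt r$, counting is no
more expensive than listing. This gives query time $\Ot(n/r)$ with
$O(n)+\Ot(r^{7/2})$ space, and we take $r$ close to $n^{2/7}$.

The property that we need from the references is known in voting theory, where
such a set is called an undominated committee. The notion goes back to Elkind,
Lang, and Saffidine~\cite{ELS}. Committees of asymptotically optimal size exist
by work of Jiang, Munagala, and Wang~\cite{JMW}; see also Charikar et
al.~\cite{CLRVW}. The idea of storing a few hard queries that leave little to
check for any other query appears in the Boolean matrix-vector data structure
of Larsen and Williams~\cite{LW}. What we add is the reduction from computing a
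mode to choosing a committee, and the algorithms that make it efficient.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Dimension & Queries & Previous exponent & New exponent\\
\midrule
$d=2$ & $k$-NN, $L_2$ & $5/6$ \cite{HLS} & $5/7$\\
$d=2$ & $k$-NN, $L_m$ & $11/12+\delta$ \cite{HLS} & $5/7+\delta$\\
\midrule
$d\ge3$ & $k$-NN, $L_2$ & $1-\frac{d-1}{d^2+d}$ \cite{HLS}
  & $1-\frac{d}{d^2+2d-1}$\\[3pt]
$d\ge3$ & $k$-NN, $L_m$ & $1-\frac{1}{2d^2-2}+\delta$ \cite{HLS}
  & $1-\frac{d}{2d^2-d-1}+\delta$\\
\midrule
$d\ge2$ & halfspace mode & $1-\frac1{d^2}$ \cite{CDLMW}
  & $1-\frac{d}{d^2+d-1}$\\
\bottomrule
\end{tabular}
\caption{Exact queries with $O(n)$ space. An entry $\alpha$ stands for query
time $\Ot(n^\alpha)$, and $m$ is a fixed positive integer.}
\label{tab:results}
\end{table}

\paragraph{Results and organization.}
Table~\ref{tab:results} lists the new bounds. Section~\ref{sec:finding} sets up
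the geometric tools and deals with range finding. Section~\ref{sec:mode}
presents the range mode structure and ends with our main result,
Theorem~\ref{thm:main}: Euclidean chromatic $k$-NN queries in the plane can be
answered in $\Ot(n^{5/7})$ time with $O(n)$ space. Section~\ref{sec:ext} covers
higher dimensions, other metrics, and a query time that depends on $k$.

The faster queries come with slower preprocessing. In the plane, query time
$\Ot(n/r)$ takes $O(n^{1+\delta}r^4)$ expected preprocessing time. For
$r=n^{1/6}$ this is the result of~\cite{HLS} up to the factor $n^\delta$, and
for our fastest linear space structure it is $O(n^{15/7+\delta})$. Only the
preprocessing time is random; the structure is always correct. We work on a
real RAM that handles polynomials of constant degree, and their roots, in
constant time.

\section{Range finding queries in two dimensions}
\label{sec:finding}

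In this section and the next, $P$ is a set of $n$ colored points in $\R^2$, and
$r$ is a parameter with $2\le r\le n^{1/3}$. We number the colors that occur in
$P$ by distinct integers in $\{0,\dots,n-1\}$. For $A\subseteq P$, let $f_c(A)$
be the number of points of color $c$ in $A$, and let $n_c=f_c(P)$.

\subsection{Cuttings and range searching}

We use the following result for all counting and reporting.

\begin{lemma}[Agarwal, Matou\v{s}ek, and Sharir~\cite{AMS}]
\label{lem:ams}
Fix $d$ and a bound on the complexity of semialgebraic query ranges. Any set of
$n$ points in $\R^d$ can be stored in $O(n)$ space, in $O(n^{1+\delta})$
expected time, so that the points in a query range can be counted in
$\Ot(n^{1-1/d})$ worst-case time. Reporting them takes additional time linear
in their number.
\end{lemma}

We build this structure on $P$ and, separately, on each color class. This takes
$O(n)$ space in total. The next bound is the one used in~\cite{CDLMW,HLS}.

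\begin{lemma}
\label{lem:count}
Given a disk $D$ and a set $S$ of colors, we can compute $f_c(P\cap D)$ for all
$c\in S$ in $\Ot\bigl((|S|\sum_{c\in S}n_c)^{1/2}\bigr)$ time.
\end{lemma}
\begin{proof}
Color $c$ takes $\Ot(\sqrt{n_c})$ time. Apply the Cauchy--Schwarz inequality.
\end{proof}

For $p,q\in\R^2$ let $h_p(q)=\|p\|^2-2\langle p,q\rangle$. A point
$x=(q,z)\in\R^3$ represents the range
\[
  D(x)=\{p\in\R^2 \mid h_p(q)\le z\}.
\]
This is the closed disk with center $q$ and squared radius $z+\|q\|^2$, or the
empty set if that number is negative. For fixed $p$, the points $x$ with
$p\in D(x)$ form the closed halfspace above the plane $z=h_p(q)$.

A \emph{cell} is a nonempty semialgebraic set $\tau\subseteq\R^3$ of constant
complexity. It \emph{accepts} $p$ if $p\in D(x)$ for all $x\in\tau$, it
\emph{rejects} $p$ if this holds for no $x\in\tau$, and otherwise it
\emph{conflicts} with $p$. We can tell these cases apart in constant time. A
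\emph{$\frac1\rho$-cutting} for $X\subseteq P$ is a set of cells that cover
$\R^3$, each of which conflicts with at most $|X|/\rho$ points of $X$.

\begin{lemma}[Chazelle~\cite{Cha}]
\label{lem:cutting}
There is a constant $K$ such that, for every $X\subseteq P$ and $\rho\ge1$, a
$\frac1\rho$-cutting for $X$ with at most $K\rho^3$ cells can be computed
deterministically in $O((|X|+1)\rho^2)$ time.
\end{lemma}

The usual formulation gives simplices whose interiors meet at most $|X|/\rho$
planes. Our cells are the relatively open faces, of all dimensions, of these
simplices. If such a face conflicts with $p$, then $z-h_p(q)$ takes both signs
on it, so the plane of $p$ meets the interior of the simplex.

\paragraph{The data structure.}
Compute a $\frac1{\sqrt r}$-cutting $\Xi_0$ for $P$. For every $\tau\in\Xi_0$,
compute a $\frac1{\sqrt r}$-cutting $\Xi_\tau$ for the points of $P$ that
conflict with $\tau$. Let $\Xi$ consist of the nonempty sets $\tau\cap\tau'$
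with $\tau\in\Xi_0$ and $\tau'\in\Xi_\tau$. There are $O(r^3)$ of them, and the
construction takes $O(nr^2)$ time.

For $\Delta\in\Xi$, let $I_\Delta$ be the set of points of $P$ accepted by
$\Delta$, and let the \emph{conflict list} $X_\Delta$ be the set of points of
$P$ in conflict with $\Delta$. A point that conflicts with $\tau\cap\tau'$
conflicts with both $\tau$ and $\tau'$, so $|X_\Delta|\le n/r$. We store the
cells, but not the sets $I_\Delta$ and $X_\Delta$.

\begin{lemma}
\label{lem:locate}
Given $x\in\R^3$, we can find a cell of $\Xi$ containing $x$ in $O(n/r)$ time.
Given $\Delta\in\Xi$, we can report $X_\Delta$ in $\Ot(n/r)$ time.
\end{lemma}
\begin{proof}
Scan $\Xi_0$ for a cell $\tau$ containing $x$, and then scan $\Xi_\tau$. This
takes $O(r^{3/2})$ time, and $r^{3/2}\le\sqrt n\le n/r$. By quantifier
elimination, the set
$\{p\in\R^2\mid \exists x',x''\in\Delta:\ p\in D(x')\setminus D(x'')\}$ is
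semialgebraic of constant complexity. Its intersection with $P$ is $X_\Delta$,
which Lemma~\ref{lem:ams} reports in $\Ot(\sqrt n)+O(n/r)$ time.
\end{proof}

\subsection{Finding the disk}

Range finding is solved in $\Ot(\sqrt n)$ time in~\cite{HLS}. A weaker bound is
enough here, and we include its short proof because it carries over to all
settings of Section~\ref{sec:ext}.

\begin{lemma}
\label{lem:finding}
Given $q\in\R^2$ and $1\le k\le n$, we can compute $\Dk(q)$ in $\Ot(n/r)$ time.
\end{lemma}
\begin{proof}
We have $\Dk(q)=D(q,z^*)$, where $z^*$ is the $k$th smallest of the values
$h_p(q)$, $p\in P$. One counting query decides whether a given $z$ is at least
$z^*$.

Each cell of $\Xi_0$ meets the line $\{q\}\times\R$ in $O(1)$ intervals. Sort
their endpoints together with $\pm\infty$, and find by binary search two
consecutive ones with $z^-<z^*\le z^+$. Every cell of $\Xi_0$ contains or avoids
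the open segment $\{q\}\times(z^-,z^+)$, so some cell $\tau$ contains it. Repeat
the search within this segment using $\Xi_\tau$. We obtain new values
$z^-<z^*\le z^+$ whose open segment lies in a single cell $\Delta\in\Xi$.

Every $p\in P$ with $z^-<h_p(q)<z^+$ belongs to $X_\Delta$, so we can list these
points. Count the number $k^-<k$ of points with $h_p(q)\le z^-$. If the list has
at least $k-k^-$ points, then $z^*$ is the $(k-k^-)$th smallest of their values.
Otherwise $z^*=z^+$. The total time is $\Ot(r^{3/2}+\sqrt n+n/r)=\Ot(n/r)$.
\end{proof}

\section{Range mode queries in two dimensions}
\label{sec:mode}

Section~\ref{sub:committee} shows how to find the largest of many scores while
evaluating few of them; this part involves no geometry.
Section~\ref{sub:refine} rounds the disks of a cell to a smaller family of point
sets, which keeps the preprocessing time down. We combine the two in
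Section~\ref{sub:structure}, and give the construction algorithm in
Section~\ref{sub:prep}.

\subsection{Computing a maximum from differences}
\label{sub:committee}

Let $C$ be a nonempty finite set of colors with positive weights $w_c$. Write
$w(S)=\sum_{c\in S}w_c$ and $W=w(C)$. Let $\Lambda$ be a nonempty finite set,
whose elements play the role of queries. Each color $c$ has an arbitrary real
\emph{score} $g_c(\lambda)$ for each $\lambda\in\Lambda$. Define
\[
  G(\lambda)=\max_{c\in C}g_c(\lambda)
  \qquad\text{and}\qquad
  \gap_c(\lambda)=G(\lambda)-g_c(\lambda)\ge0.
\]
We want to compute $G(\lambda)$ when scores are expensive to evaluate but
differences $g_c(\lambda)-g_c(\mu)$ are cheap. If $G$ is stored on a nonempty
set $M\subseteq\Lambda$, then differences suffice to evaluate
\begin{equation}
\label{eq:U}
  U_c(\lambda,M)=\min_{\mu\in M}\bigl(G(\mu)+g_c(\lambda)-g_c(\mu)\bigr).
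\end{equation}
We say that $c$ \emph{prefers} $\lambda$ to $M$ if
$\gap_c(\lambda)<\gap_c(\mu)$ for all $\mu\in M$.

\begin{observation}
\label{obs:U}
We have $U_c(\lambda,M)\ge g_c(\lambda)$. Moreover, $U_c(\lambda,M)>G(\lambda)$
if and only if $c$ prefers $\lambda$ to $M$.
\end{observation}
\begin{proof}
Both claims follow from
$U_c(\lambda,M)=g_c(\lambda)+\min_{\mu\in M}\gap_c(\mu)$ and
$G(\lambda)=g_c(\lambda)+\gap_c(\lambda)$.
\end{proof}

Fix $\eps\in(0,1)$. We say that $\lambda$ \emph{beats} $M$ if the colors that
prefer $\lambda$ to $M$ have total weight greater than $\eps W$. An
\emph{$\eps$-committee} is a nonempty set $M\subseteq\Lambda$ that no element of
$\Lambda$ beats.

Committees of size $O(1/\eps)$ are known to exist~\cite{JMW,CLRVW}. We use a
slightly larger committee that we will be able to construct quickly. Its
construction combines the halving argument of~\cite{ELS} with the symmetry
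argument behind stable lotteries~\cite{CJMW}.

\begin{lemma}
\label{lem:committee}
There is an $\eps$-committee of size at most
$\lceil4/\eps\rceil(1+\log_2|\Lambda|)$.
\end{lemma}
\begin{proof}
Let $a=\lceil4/\eps\rceil$, and start with $V=\Lambda$ and $M=\emptyset$. While
$V$ is nonempty, perform the following \emph{trial}. Draw $\mu_1,\dots,\mu_a$
independently and uniformly from $V$, let $N=\{\mu_1,\dots,\mu_a\}$, and let
$V'$ be the set of elements of $V$ that beat $N$. If $|V'|\le|V|/2$ the trial
succeeds, and we add $N$ to $M$ and replace $V$ by $V'$. Otherwise nothing
changes.

To analyze a trial, draw one more element $\lambda$ uniformly and independently
from $V$. For a fixed color $c$, at most one of the $a+1$ draws has a strictly
smaller gap than all the others. By symmetry, $c$ prefers $\lambda$ to $N$ with
probability at most $1/(a+1)$. The colors that prefer $\lambda$ to $N$ thus have
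expected weight at most $\eps W/4$. By Markov's inequality, $\lambda$ beats $N$
with probability at most $1/4$. In other words $\mathbb{E}|V'|\le|V|/4$, so the
trial succeeds with probability at least $1/2$.

After at most $1+\log_2|\Lambda|$ successful trials $V$ is empty. Each
$\lambda\in\Lambda$ was removed from $V$ because it does not beat some
$N\subseteq M$. A color that prefers $\lambda$ to $M$ also prefers it to $N$, so
$\lambda$ does not beat $M$.
\end{proof}

\paragraph{The elimination procedure.}
Evaluating~\eqref{eq:U} for all colors and a large committee would be too slow.
We therefore use committees of increasing size on sets of colors of decreasing
weight. Let $M_j$ be a $2^{-j}$-committee, for $j=1,\dots,J$. Given
$\lambda\in\Lambda$, set $S_0=C$ and $\theta=-\infty$, and do the following for
$j=1,\dots,J$.
\begin{enumerate}
\item[(a)] Sort the colors $c\in S_{j-1}$ by nonincreasing $U_c(\lambda,M_j)$,
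  breaking ties arbitrarily.
\item[(b)] Let $S_j$ be the longest prefix of this order, possibly empty, with
  $w(S_j)\le2^{-j}W$.
\item[(c)] If $S_j\ne S_{j-1}$, let $c_j$ be the first color after the prefix,
  and replace $\theta$ by $\max\{\theta,U_{c_j}(\lambda,M_j)\}$.
\end{enumerate}
The procedure may discard the color with the highest score. The next lemma shows
that in this case $\theta$ is exactly that score.

\begin{lemma}
\label{lem:eliminate}
When the procedure ends,
$G(\lambda)=\max\bigl(\{\theta\}\cup\{g_c(\lambda)\mid c\in S_J\}\bigr)$.
\end{lemma}
\begin{proof}
Consider a round $j$ with $S_j\ne S_{j-1}$, and suppose that
$U_{c_j}(\lambda,M_j)>G(\lambda)$. Because of the sorted order, the same
inequality holds for every color of $S_j$. By Observation~\ref{obs:U}, all
colors of $S_j\cup\{c_j\}$ prefer $\lambda$ to $M_j$. Their weight exceeds
$2^{-j}W$ by the maximality of $S_j$, which is impossible for a
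$2^{-j}$-committee. Hence $\theta\le G(\lambda)$ at all times, and the
right-hand side is at most $G(\lambda)$.

Conversely, a color $c$ that is discarded in round $j$ satisfies
\[
  g_c(\lambda)\le U_c(\lambda,M_j)\le U_{c_j}(\lambda,M_j)\le\theta .
\]
All other colors lie in $S_J$, so the right-hand side is at least $G(\lambda)$.
\end{proof}

\subsection{Refining a cell}
\label{sub:refine}

Fix a cell $\Delta\in\Xi$. We define a tree $\T_\Delta$ of further cuttings. The
tree is not part of the data structure; a query recomputes the one path that it
needs.

Let $\sigma\ge2$ be a constant with $\sigma^\delta\ge K$, and let
$H=\lceil\log_\sigma r\rceil$. Each node $\nu$ has two disjoint subsets of
$X_\Delta$: the \emph{accepted} points $A_\nu$ and the \emph{undecided} points
$Y_\nu$. At the root they are $\emptyset$ and $X_\Delta$, respectively. For a
node $\nu$ of depth less than $H$, compute a $\frac1\sigma$-cutting for $Y_\nu$
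by Lemma~\ref{lem:cutting}. We always pass the points to this deterministic
algorithm in the order of their indices in $P$, so the cutting depends only on
the set $Y_\nu$. Each of its cells $\tau$ gives a child $\nu'$ with
\[
  A_{\nu'}=A_\nu\cup\{p\in Y_\nu\mid \tau\text{ accepts }p\},
  \qquad
  Y_{\nu'}=\{p\in Y_\nu\mid \tau\text{ conflicts with }p\}.
\]
Let $\Lambda_\Delta$ be the set of leaves. The \emph{label} of a leaf is the
sequence of the $H$ cells on its path from the root. It takes $O(\log n)$ space.

\begin{lemma}
\label{lem:refine}
The tree $\T_\Delta$ has the following properties.
\begin{enumerate}
\item[(i)] Every leaf $\lambda$ satisfies $|Y_\lambda|\le n/r^2$.
\item[(ii)] Given $X_\Delta$ and $x\in\Delta$, we can compute in $\Ot(n/r)$ time
  the label and the two sets of a leaf $\lambda$ with
  $A_\lambda\subseteq X_\Delta\cap D(x)\subseteq A_\lambda\cup Y_\lambda$.
\item[(iii)] Given $p\in X_\Delta$ and the label of a leaf $\lambda$, we can
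  decide in $O(\log n)$ time whether $p\in A_\lambda$.
\item[(iv)] The sum of $1+|Y_\nu|$ over all nodes $\nu$ is $O(nr^{1+\delta})$.
  In particular, $\log|\Lambda_\Delta|=O(\log n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A node $\nu$ of depth $i$ has $|Y_\nu|\le n/(r\sigma^i)$. Since
$\sigma^H\ge r$, this proves~(i).

For~(ii), sort $X_\Delta$ by index and start at the root. At each node compute
its cutting, and move to a child whose cell contains $x$. Points accepted by
this cell lie in $D(x)$ and points rejected by it do not, so the two inclusions
hold along the whole path. A node $\nu$ takes $O(1+|Y_\nu|)$ time, which sums to
$O(H+n/r)$.

For~(iii), note that $p\in A_\lambda$ if and only if some cell of the label does
not conflict with $p$, and the first such cell accepts $p$.

For~(iv), there are at most $(K\sigma^3)^i\le\sigma^{(3+\delta)i}$ nodes of
depth $i$. As $r\sigma^i\le\sigma r^2=O(n)$, each of them has
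$1+|Y_\nu|=O(n/(r\sigma^i))$. The sum is therefore
$O((n/r)\sigma^{(2+\delta)H})=O(nr^{1+\delta})$.
\end{proof}

\subsection{Range mode queries with disks}
\label{sub:structure}

For each cell $\Delta\in\Xi$ with $X_\Delta\ne\emptyset$ we set up an instance
of Section~\ref{sub:committee}. Let $C$ be the set of colors that occur in
$X_\Delta$, and let $\Lambda=\Lambda_\Delta$. For $c\in C$ let
$t_c=f_c(X_\Delta)\ge1$, and define
\[
  g_c(\lambda)=n\cdot f_c(I_\Delta\cup A_\lambda)+c
  \qquad\text{and}\qquad
  w_c=r\,t_c+n_c .
\]
These choices have three consequences. First, the value $G(\lambda)$ identifies
a color: since $0\le c<n$, the remainder $c_\lambda=G(\lambda)\bmod n$ is a
color that maximizes $f_c(I_\Delta\cup A_\lambda)$ over $c\in C$. Second,
$I_\Delta$ is disjoint from $X_\Delta$, so
\begin{equation}
\label{eq:diff}
  g_c(\lambda)-g_c(\mu)=n\bigl(f_c(A_\lambda)-f_c(A_\mu)\bigr).
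\end{equation}
By Lemma~\ref{lem:refine}(iii), we can evaluate this in $O(t_c\log n)$ time from
the two labels and the points of color $c$ in $X_\Delta$. Third,
$W\le r|X_\Delta|+n\le2n$. The sets $S_j$ of the elimination procedure, for
$0\le j\le J$, therefore satisfy
\begin{equation}
\label{eq:sizes}
  |S_j|\le\sum_{c\in S_j}t_c\le2^{1-j}\,\frac nr
  \qquad\text{and}\qquad
  \sum_{c\in S_j}n_c\le2^{1-j}\,n .
\end{equation}

\paragraph{The data structure.}
We keep the structures of Section~\ref{sec:finding} and the numbers $n_c$. Let
$J=\lceil\frac12\log_2r\rceil$. Every cell $\Delta\in\Xi$ stores a mode
$c_\Delta$ of $I_\Delta$ (any color, if $I_\Delta$ is empty). If
$X_\Delta\ne\emptyset$, the cell also stores a $2^{-j}$-committee $M_j$ from
Lemma~\ref{lem:committee} for each $j=1,\dots,J$. A committee member $\mu$ is
stored as its label together with the number $G(\mu)$.

We have $|M_j|=O(2^j\log n)$, so a cell takes
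$O(2^J\log^2n)=O(\sqrt r\log^2n)$ space. The total space is
$O(n+r^{7/2}\log^2n)$.

\paragraph{Answering a query.}
Let $D=D(x)$ be the query disk.
\begin{enumerate}
\item Find a cell $\Delta\in\Xi$ containing $x$, and report $X_\Delta$. If
  $X_\Delta$ is empty, return $c_\Delta$. Otherwise group $X_\Delta$ by color
  and compute the weights.
\item Compute a leaf $\lambda$ as in Lemma~\ref{lem:refine}(ii).
\item Run the elimination procedure on $\lambda$, using~\eqref{eq:U}
  and~\eqref{eq:diff}, to obtain $S_J$ and $\theta$.
\item For each $c\in S_J$, compute $f_c(P\cap D)$ by range counting, and
  subtract $f_c(Y_\lambda\cap D)$ to obtain $f_c(I_\Delta\cup A_\lambda)$ and
  thus $g_c(\lambda)$. Compute $G(\lambda)$ by Lemma~\ref{lem:eliminate}, and
  from it $c_\lambda$.
\item The \emph{finalists} are $c_\Delta$, $c_\lambda$, and the colors that
  occur in $Y_\lambda$. Compute $f_c(P\cap D)$ for each finalist $c$ by range
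  counting, and return one with the largest count.
\end{enumerate}

\begin{lemma}
\label{lem:correct}
The returned color is a mode of $P\cap D$.
\end{lemma}
\begin{proof}
Since $x\in\Delta$, we have $P\cap D=I_\Delta\cup(X_\Delta\cap D)$. This settles
the case $X_\Delta=\emptyset$. Otherwise, by Lemma~\ref{lem:refine}(ii),
$P\cap D$ is the disjoint union of $I_\Delta$, $A_\lambda$, and
$Y_\lambda\cap D$. So step~4 computes the scores, and hence $c_\lambda$,
correctly.

Let $c^*$ be a mode of $P\cap D$. It suffices to find a finalist that is at
least as frequent in $P\cap D$. If $c^*$ occurs in $Y_\lambda$, it is a finalist
itself. If it occurs in $X_\Delta$ but not in $Y_\lambda$, then $c^*\in C$ and
\[
  f_{c^*}(P\cap D)=f_{c^*}(I_\Delta\cup A_\lambda)
  \le f_{c_\lambda}(I_\Delta\cup A_\lambda)\le f_{c_\lambda}(P\cap D).
\]
If it does not occur in $X_\Delta$, then
$f_{c^*}(P\cap D)=f_{c^*}(I_\Delta)\le f_{c_\Delta}(I_\Delta)
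\le f_{c_\Delta}(P\cap D)$.
\end{proof}

\begin{lemma}
\label{lem:time}
A query takes $\Ot(n/r)$ time in the worst case.
\end{lemma}
\begin{proof}
Steps~1 and~2 take $\Ot(n/r)$ time by Lemmas~\ref{lem:locate}
and~\ref{lem:refine}(ii). Round $j$ of step~3 evaluates~\eqref{eq:diff} for all
$c\in S_{j-1}$ and $\mu\in M_j$, and then sorts $S_{j-1}$. By~\eqref{eq:sizes}
this takes time
\[
  O\Bigl(|M_j|\sum_{c\in S_{j-1}}t_c\log n\Bigr)
  =O\Bigl(2^j\log n\cdot2^{-j}\,\frac nr\cdot\log n\Bigr)
  =O\Bigl(\frac nr\log^2n\Bigr),
\]
and there are $O(\log n)$ rounds. In step~4, one scan of $Y_\lambda$ gives all
numbers $f_c(Y_\lambda\cap D)$. By Lemma~\ref{lem:count}, \eqref{eq:sizes}, and
$2^J\ge\sqrt r$, the range counting takes time
\[
  \Ot\Bigl(\sqrt{2^{-J}\,\frac nr\cdot2^{-J}\,n}\Bigr)
  =\Ot\Bigl(\frac{n}{2^J\sqrt r}\Bigr)=\Ot\Bigl(\frac nr\Bigr).
\]
There are at most $n/r^2+2$ finalists by Lemma~\ref{lem:refine}(i). By
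Lemma~\ref{lem:count}, step~5 takes $\Ot(\sqrt{(n/r^2+2)\,n})=\Ot(n/r)$ time.
\end{proof}

\subsection{Efficiently computing the committees}
\label{sub:prep}

A trial in the proof of Lemma~\ref{lem:committee} has to test many leaves
against a sample. We test all of them in one traversal of $\T_\Delta$ that
updates the color frequencies as it goes, much like the traversal that colors
the cutting in~\cite{HLS}.

\begin{lemma}
\label{lem:prep}
The information stored with a cell $\Delta$ can be computed in
$O(nr^{1+\delta}\log^3n)$ expected time.
\end{lemma}
\begin{proof}
A scan of $P$ yields $X_\Delta$, all numbers $f_c(I_\Delta)$, and $c_\Delta$ in
$O(n)$ time. Assume that $X_\Delta\ne\emptyset$. We temporarily build
$\T_\Delta$, recording on each edge its cell and the points that become
accepted there. Nodes have $O(1)$ children, so this takes $O(nr^{1+\delta})$
time by Lemma~\ref{lem:refine}(iv).

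Given an offset $o_c$ for each $c\in C$, consider a depth-first traversal of
$\T_\Delta$ that maintains the colors of $C$ in a balanced search tree. At node
$\nu$, the key of $c$ is
\[
  o_c+n\cdot f_c(I_\Delta\cup A_\nu)+c .
\]
Each node of the search tree stores the total weight of its subtree. Moving
between $\nu$ and a child changes at most $|Y_\nu|$ keys, so the traversal takes
$O(nr^{1+\delta}\log n)$ time. Within this bound we can also find, at every
leaf, the largest key and the total weight of the keys above a given value.

One traversal with all offsets zero gives $G(\lambda)$ for every leaf $\lambda$.
Now consider a trial for $\eps=2^{-j}$, with sample $N$. As $|N|=O(\sqrt r)$,
Lemma~\ref{lem:refine}(iii) lets us compute $o_c=\min_{\mu\in N}\gap_c(\mu)$ for
all $c\in C$ in $O(\sqrt r\,(n/r)\log n)$ time. With these offsets, the key of
$c$ at a leaf $\lambda$ is $U_c(\lambda,N)$. By Observation~\ref{obs:U},
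$\lambda$ beats $N$ exactly if the keys greater than $G(\lambda)$ have total
weight more than $\eps W$. So one traversal carries out the trial.

Each trial succeeds with probability at least $1/2$. Each of the $J=O(\log n)$
committees therefore needs $O(\log n)$ trials in expectation.
\end{proof}

Over all $O(r^3)$ cells, and including the structures of
Section~\ref{sec:finding}, the expected preprocessing time is
$O(n^{1+\delta}+nr^{4+\delta}\log^3n)$. Since $r\le n^{1/3}$, this is
$O(n^{1+\delta}r^4)$. We have proved the following.

\begin{theorem}
\label{thm:mode}
For $n$ colored points in $\R^2$ and $2\le r\le n^{1/3}$, there is a data
structure of size $O(n+r^{7/2}\log^2n)$ that finds a mode of the points in any
query disk in $O((n/r)\polylog n)$ worst-case time. Its expected construction
time is $O(n^{1+\delta}r^4)$.
\end{theorem}

\paragraph{Answering chromatic $k$-NN queries.}
We find $\Dk(q)$ by Lemma~\ref{lem:finding} and its mode by
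Theorem~\ref{thm:mode}. The choice $r=(n/\log^2n)^{2/7}$ makes the space linear,
and gives our main result. (Inputs of constant size are handled by brute
force.)

\begin{theorem}
\label{thm:main}
Any set of $n$ colored points in $\R^2$ can be stored in $O(n)$ space so that
chromatic $k$-NN queries under the $L_2$ metric, with $k$ part of the query, are
answered exactly in $O(n^{5/7}\polylog n)$ worst-case time. The expected
preprocessing time is $O(n^{15/7+\delta})$.
\end{theorem}

\section{Extensions}
\label{sec:ext}

The range mode structure depends on geometry only through range searching and
cuttings. Consider a family of ranges $D(x)\subseteq\R^d$, indexed by
$x\in\R^e$, for which $\{(p,x)\mid p\in D(x)\}$ is a fixed semialgebraic set.
Define cells and cuttings in $\R^e$ as before. We say that the family has
\emph{cutting exponent} $b$ if, for every finite $X\subset\R^d$ and $\rho\ge1$,
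a $\frac1\rho$-cutting for $X$ with $O(\rho^b)$ cells can be computed
deterministically in $O((|X|+1)\rho^{O(1)})$ time. The complexity of the cells
must be bounded independently of $X$ and $\rho$.

\begin{proposition}
\label{prop:general}
Suppose that a family of ranges in $\R^d$ has cutting exponent $b\ge d\ge2$, and
let $\gamma=b+1-1/d$. Then range mode queries from this family on $n$ colored
points can be answered in $\Ot(n^{1-1/\gamma})$ worst-case time, with $O(n)$
space and polynomial expected preprocessing time.
\end{proposition}
\begin{proof}
Use the construction of Sections~\ref{sec:finding} and~\ref{sec:mode} with
$\sigma=2$ and
\[
  r=(n/\log^2n)^{1/\gamma},\qquad
  H=\lceil(d-1)\log_2r\rceil,\qquad
  J=\lceil(1-1/d)\log_2r\rceil .
\]
Note that $r^d\le r^b\le n$. The proof of Lemma~\ref{lem:correct} is unaffected.

The cutting $\Xi$ has $O(r^b)$ cells. Each tree $\T_\Delta$ has constant degree
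and depth $O(\log n)$, and hence polynomial size. So the preprocessing takes
polynomial expected time, and we still have $|M_j|=O(2^j\log n)$. The space is
$O(n+r^b2^J\log^2n)=O(n+r^\gamma\log^2n)=O(n)$.

Step~1 of a query takes $\Ot(r^{b/2}+n^{1-1/d}+n/r)$ time, and
$r^{b/2}\le\sqrt n\le n^{1-1/d}\le n/r$. Steps~2 and~3 take $\Ot(n/r)$ time by
the same proofs as before. By Lemma~\ref{lem:ams} and H\"older's inequality,
counting a set $S$ of colors takes
$\Ot(|S|^{1/d}(\sum_{c\in S}n_c)^{1-1/d})$ time. For step~4, \eqref{eq:sizes}
turns this into $\Ot(2^{-J}n/r^{1/d})=\Ot(n/r)$. Leaves now satisfy
$|Y_\lambda|\le n/r^d$, so step~5 takes
$\Ot((n/r^d+2)^{1/d}n^{1-1/d})=\Ot(n/r)$ time.
\end{proof}

For metric balls the ranges have the form $D(q,z)=\{p\mid h_p(q)\le z\}$ with
$(q,z)\in\R^d\times\R$. The proof of Lemma~\ref{lem:finding} then applies as it
stands, and finds $\Dk(q)$ in $\Ot(r^{b/2}+n^{1-1/d}+n/r)=\Ot(n/r)$ time. So the
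bounds of Proposition~\ref{prop:general} also hold for chromatic $k$-NN queries.

\subsection{Higher dimensions}

For a set $X$ of hyperplanes in $\R^e$, Chazelle's algorithm~\cite{Cha} computes
a $\frac1\rho$-cutting of size $O(\rho^e)$ deterministically in
$O(|X|\rho^{e-1})$ time. Euclidean balls in $\R^d$, parametrized by
$h_p(q)=\|p\|^2-2\langle p,q\rangle$, thus have cutting exponent $d+1$.

Halfspaces are similar. Every closed halfspace in $\R^d$ can be written as
$\{p\mid\pm p_i\le x_i+\sum_{j\ne i}x_jp_j\}$ for some sign, some index $i$, and
some $x\in\R^d$. The inequality is affine in $x$, so each of these $2d$ families
has cutting exponent $d$. We build one structure per family.

\begin{theorem}
\label{thm:highdim}
Fix $d\ge2$. With $O(n)$ space and polynomial expected preprocessing time, a set
of $n$ colored points in $\R^d$ supports
\begin{enumerate}
\item[(i)] Euclidean chromatic $k$-NN queries in $\Ot(n^{1-d/(d^2+2d-1)})$ time,
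  and
\item[(ii)] halfspace range mode queries in $\Ot(n^{1-d/(d^2+d-1)})$ time.
\end{enumerate}
\end{theorem}

For halfplanes, part~(ii) lowers the exponent of Chan et al.~\cite{CDLMW} from
$3/4$ to $3/5$.

\subsection{General $L_m$ metrics}

Fix a positive integer $m$, and let $h_p(q)=\sum_i|p_i-q_i|^m$. Whether
$p\in D(x)$ is determined by the signs of $O(1)$ polynomials of constant degree
in $x\in\R^{d+1}$. We obtain cuttings by the standard method of Agarwal and
Matou\v{s}ek~\cite{AM}, which rests on two facts.

First, for $t$ polynomials of constant degree in $e\ge3$ variables, $\R^e$ can
be decomposed in polynomial time into cells of constant complexity on which all
signs are constant. The number of cells is $O(t^{3+\delta})$ for
$e=3$~\cite{CEGS} and $O(t^{2e-4+\delta})$ for $e\ge4$~\cite{Kol}. Second, for
semialgebraic ranges of bounded complexity, one can compute deterministically in
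$O(|X|\rho^{O(1)})$ time a subset $R\subseteq X$ of size $O(\rho\log(2\rho))$
that meets every range containing more than $|X|/\rho$ points of
$X$~\cite{Mat}.

Compute $R$ for the ranges of the form $\{p\mid p\text{ conflicts with }\tau\}$,
where $\tau$ is any cell of the complexity produced by the decomposition. Then
decompose $\R^{d+1}$ by the polynomials of the points in $R$. No resulting cell
conflicts with a point of $R$, so the cells form a $\frac1\rho$-cutting for $X$.
After rescaling $\delta$, the cutting exponent is $3+\delta$ for $d=2$ and
$2d-2+\delta$ for $d\ge3$. Proposition~\ref{prop:general} now gives the
following.

\begin{theorem}
\label{thm:lm}
Fix integers $d\ge2$ and $m\ge1$. With $O(n)$ space and polynomial expected
preprocessing time, chromatic $k$-NN queries on $n$ colored points in $\R^d$
under the $L_m$ metric can be answered in $O(n^{5/7+\delta})$ time if $d=2$, and
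in $O(n^{1-d/(2d^2-d-1)+\delta})$ time if $d\ge3$.
\end{theorem}

\subsection{Small values of $k$}

When $k$ is less than $n^{5/7}$, listing the neighbors is faster than
Theorem~\ref{thm:main}. With a logarithmic factor more space we can be sublinear
in $k$ as well. We use shallow cuttings, in the way they are commonly used for
reporting nearest neighbors~\cite{Chan}. A \emph{prism} is the closed region
below a possibly unbounded triangle in $\R^3$.

\begin{lemma}[Chan and Tsakalidis~\cite{CT}]
\label{lem:shallow}
Given $n$ planes in general position in $\R^3$, one can compute the following
for all powers of two $\kappa\le n$, in $O(n\log n)$ total time: a set of
$O(n/\kappa)$ prisms with disjoint interiors that cover all points with at most
$\kappa$ planes strictly below them, and for each prism the list of the
$O(\kappa)$ planes that meet it.
\end{lemma}

\begin{theorem}
\label{thm:smallk}
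A set of $n$ colored points in general position in $\R^2$ can be stored in
$O(n\log n)$ space so that Euclidean chromatic $k$-NN queries take
$O(\log n+k^{5/7}\polylog k)$ worst-case time. The expected preprocessing time
is $O(n^{15/7+\delta})$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:shallow} to the planes $z=h_p(q)$, $p\in P$. For each
$\kappa$, the projections of the prisms subdivide $\R^2$, and we store them in a
linear space point location structure. For each prism we build the structure of
Theorem~\ref{thm:main} on the $O(\kappa)$ points whose planes meet it, with the
colors renumbered. We also build it on all of $P$, to answer queries with
$k>n/2$. Each $\kappa$ takes $O(n)$ space, and its structures take
$O(n\log n+n\kappa^{8/7+\delta})$ expected time to build. This gives the stated
totals.

For a query with $k\le n/2$, let $\kappa$ be the power of two with
$k\le\kappa<2k$. In $O(\log n)$ time, find a prism for $\kappa$ whose projection
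contains $q$. Let $z^*(q)$ be the $k$th smallest of the values $h_p(q)$. Fewer
than $k$ planes pass strictly below $(q,z^*(q))$, so this point lies in the
prism. (If $q$ is on the boundary of the projection, this follows from the
continuity of $z^*$.) The plane of every point of $P\cap\Dk(q)$ therefore meets
the prism. Hence the query has the same disk, with the same points in it, in the
subset of $O(k)$ points stored with the prism, and we answer it there.
\end{proof}

\section{Concluding Remarks}

We have lowered the query time of linear space structures for Euclidean
chromatic $k$-NN queries in the plane from $\Ot(n^{5/6})$ to $\Ot(n^{5/7})$. We
have no matching lower bound. Up to logarithmic factors, a query now takes as
long as reading a conflict list of size $n/r$. What separates our bound from the
exponent $2/3$ known for the $L_\infty$ metric is that each cell stores about
$\sqrt r$ committee members, so it would be interesting to know whether cells
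can share their committees. Our method gains nothing on the line or for the
$L_\infty$ metric, where range counting is already cheap. A second open question
is whether the new query time can be achieved with subquadratic preprocessing.

\end{document}
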